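\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\gO}{\mathrm{O}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GSp}{\mathrm{GSp}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\ep}{\varepsilon}
\newcommand{\bG}{\boldsymbol{G}}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bS}{\boldsymbol{S}}
\newcommand{\bZ}{\boldsymbol{Z}}

\begin{document}

\title{A short proof of Vinroot's bound for character degree sums of finite classical groups}
\author{Claude}
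\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Vinroot proved that for odd $q$, the irreducible character degrees of $\bG(\FF_q)$ add up to at most $(q+1)^{(d+r)/2}$ whenever $\bG$ is a connected classical group with connected center, of dimension $d$ and rank $r$.  We give a short proof, which also works for even $q$.  Two standard formulas of Deligne and Lusztig reduce the bound to counting permutations by their cycles, and no character degree sum has to be computed.  As a supplement, we shorten Vinroot's deduction that the real-valued irreducible characters of the finite similitude groups of odd characteristic come from real representations.
\\
\\
2020 {\it Mathematics Subject Classification:} 20C33, 20G40
\end{abstract}

\section{Introduction}

For a finite group $G$, let $\Irr(G)$ be the set of its irreducible complex characters, and put
$$ \Sigma(G) = \sum_{\chi \in \Irr(G)} \chi(1). $$
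Estimates for $\Sigma(G)$, with $G$ of Lie type, are needed in the large sieve.  For this purpose Kowalski proved the following \cite[Proposition 5.5]{Ko08}.

\begin{theorem}[Kowalski] \label{KoThm}
If $\bG$ is a split connected reductive group over $\FF_q$ with connected center, having dimension $d$, rank $r$, and Weyl group $W$, then
$$ \Sigma(\bG(\FF_q)) \leq (q+1)^{(d+r)/2} \left( 1 + \frac{2r|W|}{q-1} \right). $$
\end{theorem}

Vinroot \cite[Theorem 6.1]{Vi10} removed the last factor for the connected classical groups with connected center, split or not, when $q$ is odd.  His proof goes through exact formulas for degree sums, with a different theorem behind each family.  The formulas for the general linear, unitary, and symplectic similitude groups come from \cite{Go83}, \cite{ThVi07}, and \cite{Vi05}.  For the orthogonal groups, Gow's computation of the Frobenius-Schur indicators \cite{Go85} turns the degree sum into a number of involutions.  These are counted with Wall's results on conjugacy classes \cite{Wa62}, the resulting sums of Gaussian binomial coefficients are estimated, and Clifford theory carries the estimate over to the similitude groups.

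Later, Spiga and Zalesski \cite{SpZa} drew sharper estimates from several of these exact formulas.  They also proved $\Sigma(G) \leq |W|\,|G|_{p'}$ for classical groups in characteristic $p$, by bounding the sizes of Lusztig series.  In characteristic $2$, degree sums of symplectic and orthogonal groups were found by Vinroot \cite{Vi17, Vi18} using generating functions.

In this paper we prove Vinroot's bound without any of these results.  From character theory we use only the norm of a Deligne-Lusztig character and the expansion of the regular character in terms of Deligne-Lusztig characters.  Applying these two formulas to degree sums is the method behind Theorem \ref{KoThm}, for which Kowalski credits J.~Michel \cite{Ko06}.  What we add is a way of summing the norms.  Instead of bounding the stabilizer of a character of a torus by $|W|$, we count the characters fixed by each element of $W$.

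In Section \ref{General}, this gives a bound for the degree sum of any finite reductive group in terms of a sum over its Weyl group.  In Section \ref{Ineq}, we bound that sum by a product in the classical cases.  The product matches the order formula for the group factor by factor, and the main result, Theorem \ref{MainBound}, follows in Section \ref{Bound} for all $q$ and all $\FF_q$-structures.  Finally, Section \ref{Real}, which is independent of the rest, is a supplement on the real representations studied in \cite{Vi10}.

\section{Character degree sums for reductive groups} \label{General}

Let $q$ be a power of a prime $p$.  Let $\bG$ be a connected reductive group of rank $r$ over $\bar{\FF}_q$, defined over $\FF_q$ by a Frobenius map $F$, and let $G = \bG^F = \bG(\FF_q)$.  For a maximal torus $\bT$, write $W(\bT) = N_{\bG}(\bT)/\bT$.  Let $W$ be the Weyl group of a fixed $F$-stable maximal torus, and let $\bT_w$ be an $F$-stable maximal torus obtained from it by twisting with $w \in W$.

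To an $F$-stable maximal torus $\bT$ and a character $\theta \in \Irr(\bT^F)$, Deligne and Lusztig \cite{DeLu76} attach a virtual character $R_{\bT}^{\theta}$ of $G$.  We need the following two formulas, for which see \cite[Theorem 7.3.4 and Corollary 7.5.6]{Ca85} and \cite[Corollary 12.14]{DiMi91}:
\begin{equation} \label{Norm}
\langle R_{\bT}^{\theta}, R_{\bT}^{\theta} \rangle = \big| \{ v \in W(\bT)^F \, \mid \, {^v \theta} = \theta \} \big|,
\end{equation}
\begin{equation} \label{Reg}
\reg_G = \frac{|G|_{p'}}{|W|} \sum_{w \in W} \frac{\pm 1}{|\bT_w^F|} \sum_{\theta \in \Irr(\bT_w^F)} R_{\bT_w}^{\theta}.
\end{equation}
Here $\reg_G$ is the regular character, $|G|_{p'}$ is the part of $|G|$ prime to $p$, and the sign depends on $w$.

We also use two standard facts about tori defined over $\FF_q$ (see \cite[Chapters 3 and 13]{DiMi91}).  First, if $\bS$ is an $F$-stable subtorus of $\bT$, then $(\bT/\bS)^F = \bT^F/\bS^F$ by Lang's theorem.  Second, $F$ acts on the character lattice of a torus of dimension $k$ as $q$ times an automorphism of finite order, and the torus has $|\det(F-1)|$ rational points.  It therefore has at least $(q-1)^k$ of them.

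For $v \in W(\bT)$, let $\bT^v$ be the subgroup of $\bT$ fixed by $v$, and let $c(v)$ be the number of its connected components.  For $x > 0$, define
$$ P(x) = \sum_{v \in W(\bT)} c(v) \, x^{\dim \bT^v - r}. $$
This function does not involve $F$.  It does not depend on $\bT$ either, since all maximal tori are conjugate in $\bG$.

\begin{proposition} \label{WeylBound}
We have $\Sigma(G) \leq |G|_{p'} \, P(q-1)$.
\end{proposition}
\begin{proof}
Let $\bT$ be an $F$-stable maximal torus and let $v \in W(\bT)^F$.  The characters of $\bT^F$ fixed by $v$ are the characters of the cokernel of $t \mapsto v(t)t^{-1}$ on $\bT^F$.  As $\bT^F$ is finite, their number is the order of the kernel $(\bT^v)^F$.  The identity component $\bS$ of $\bT^v$ is an $F$-stable torus, and so
$$ |(\bT^v)^F| \leq c(v) \, |\bS^F| = \frac{c(v) \, |\bT^F|}{|(\bT/\bS)^F|} \leq |\bT^F| \, c(v) \, (q-1)^{\dim \bT^v - r}. $$
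Now sum (\ref{Norm}) over $\theta$, and count the pairs $(v, \theta)$ according to $v$.  Since $W(\bT)^F \subseteq W(\bT)$, we obtain
\begin{equation} \label{NormSum}
\sum_{\theta \in \Irr(\bT^F)} \langle R_{\bT}^{\theta}, R_{\bT}^{\theta} \rangle = \sum_{v \in W(\bT)^F} |(\bT^v)^F| \leq |\bT^F| \, P(q-1).
\end{equation}

Put $\psi = \sum_{\chi \in \Irr(G)} \chi$, so that $\Sigma(G) = \langle \reg_G, \psi \rangle$.  Every virtual character $R$ satisfies $|\langle R, \psi \rangle| \leq \langle R, R \rangle$, because $|m| \leq m^2$ for every integer $m$.  Hence, by (\ref{Reg}) and (\ref{NormSum}),
$$ \Sigma(G) \leq \frac{|G|_{p'}}{|W|} \sum_{w \in W} \frac{1}{|\bT_w^F|} \sum_{\theta \in \Irr(\bT_w^F)} \langle R_{\bT_w}^{\theta}, R_{\bT_w}^{\theta} \rangle \leq |G|_{p'} \, P(q-1), $$
as claimed.
\end{proof}

\section{Two inequality lemmas} \label{Ineq}

As in \cite[Section 6]{Vi10}, a {\em connected classical group with connected center} is one of the groups $\GL(n)$, $\SO(2n+1)$, $\GSp(2n)$, and $\GO^{\circ}(2n)$ over $\bar{\FF}_q$.  The last two are the group of symplectic similitudes and the identity component of the group of orthogonal similitudes.  When $p=2$, orthogonal groups are defined by quadratic forms.  We begin by bounding $P(x)$ for these groups.

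\begin{lemma} \label{Cycles}
Let $x > 0$.  Then:
\begin{enumerate}
\item If $\bG = \GL(n)$, then $P(x) = \prod_{i=1}^n \left( 1 + \frac{i-1}{x} \right)$.
\item If $\bG = \SO(2n+1)$ or $\GSp(2n)$, then $P(x) \leq \prod_{i=1}^n \left( 1 + \frac{2i}{x} \right)$.
\item If $\bG = \GO^{\circ}(2n)$ with $n \geq 2$, then $P(x) \leq \left( 1 + \frac{n-1}{x} \right) \prod_{i=1}^{n-1} \left( 1 + \frac{2i}{x} \right)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $k(\sigma)$ be the number of cycles of $\sigma \in S_n$.  We use the classical identity
\begin{equation} \label{Stirling}
\sum_{\sigma \in S_n} x^{k(\sigma)} = x(x+1) \cdots (x+n-1),
\end{equation}
which holds by induction, since the letter $n$ either forms a new cycle or is inserted after one of the other $n-1$ letters.  For $\GL(n)$, a permutation $\sigma$ fixes a subtorus of dimension $k(\sigma)$ in the diagonal torus, so statement 1 is just (\ref{Stirling}).

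For the similitude groups, take
$$ \bT = \{ \diag(t_1, \ldots, t_n, \mu/t_1, \ldots, \mu/t_n) \, \mid \, t_1, \ldots, t_n, \mu \in \bar{\FF}_q^{\times} \}. $$
For $\SO(2n+1)$, set $\mu = 1$ and add a diagonal entry $1$.  The Weyl group acts by signed permutations: it fixes $\mu$, permutes the $t_i$, and replaces some of them by $\mu/t_i$.  Call a cycle of a signed permutation $v$ positive or negative according as it carries an even or odd number of sign changes, and let $a = a(v)$ and $b = b(v)$ be the numbers of positive and negative cycles.  All signed permutations occur for $\SO(2n+1)$ and $\GSp(2n)$, and exactly those with $b$ even occur for $\GO^{\circ}(2n)$.  A cycle of length $l$ can be made positive in $2^{l-1}$ ways and negative in $2^{l-1}$ ways.  So, summing over all signed permutations and using (\ref{Stirling}),
$$ Q(y) := \sum_v x^{a(v)} y^{b(v)} = 2^n \sum_{\sigma \in S_n} \left( \frac{x+y}{2} \right)^{k(\sigma)} = \prod_{i=0}^{n-1} (x+y+2i). $$

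A point of $\bT^v$ is given by $\mu$ and one coordinate from each cycle.  This coordinate is arbitrary on a positive cycle, and is a square root of $\mu$ on a negative cycle.  Therefore
$$ \bT^v \cong (\bar{\FF}_q^{\times})^a \times \{ \pm 1 \}^b \quad \text{ or } \quad \bT^v \cong (\bar{\FF}_q^{\times})^{a+1} \times \{ \pm 1 \}^{\max(b-1, 0)}, $$
for $\SO(2n+1)$ or the similitude groups, respectively, where $\{ \pm 1 \}$ is trivial if $p = 2$.  In each case $\dim \bT^v - r = a - n$ and $c(v) \leq 2^b$.  Thus $P(x) \leq x^{-n} Q(2)$, which is statement 2.

For $\GO^{\circ}(2n)$, note that $\frac{1}{4}(2^b + 2 \cdot 0^b + (-2)^b)$, with $0^0 = 1$, equals $2^{\max(b-1,0)}$ for even $b$ and vanishes for odd $b$.  Hence
\begin{align*}
x^n P(x) & \leq \tfrac{1}{4} \big( Q(2) + 2Q(0) + Q(-2) \big) \\
& = \tfrac{1}{4} \big( (x+2n-2)(x+2n) + 2x(x+2n-2) + (x-2)x \big) \prod_{i=1}^{n-2} (x+2i) \\
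& = \big( x^2 + (2n-2)x + n(n-1) \big) \prod_{i=1}^{n-2} (x+2i).
\end{align*}
As $n \geq 2$, the quadratic factor is at most $(x+2n-2)(x+n-1)$, which gives statement 3.
\end{proof}

When these products are multiplied by $|G|_{p'}$, two kinds of factors will appear, namely
$$ \alpha_m = (q^m - 1) \left( 1 + \frac{m}{q-1} \right) \quad \text{ and } \quad \beta_m = (q^m + 1) \left( 1 + \frac{m-1}{q-1} \right). $$

\begin{lemma} \label{Binomial}
Let $m \geq 1$.  Then $\alpha_m \leq (q+1)^m$ if $m$ is even, and $\beta_m \leq (q+1)^m$ unless $q = m = 2$.
\end{lemma}
\begin{proof}
Let $s = \sum_{j=1}^{m-1} q^j$.  By the binomial theorem,
$$ (q+1)^m = q^m + ms + 1 + e, \quad \text{ where } \quad e = \sum_{j=1}^{m-1} \left( \binom{m}{j} - m \right) q^j \geq 0. $$
We have $\alpha_m = q^m + ms + 1 + (m-2)$.  This settles $m=2$, and for $m \geq 4$ the term $j=2$ gives $e \geq 2m(m-3) \geq m-2$.

Unless $q = m = 2$, we have $s \geq 3(m-1)$, since the only possible term of $s$ below $3$ is $2$, which is then followed by $4$.  Thus
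$$ \beta_m = q^m + 1 + (m-1) \left( s + \frac{q+1}{q-1} \right) \leq q^m + 1 + (m-1)(s+3) \leq q^m + ms + 1, $$
which is at most $(q+1)^m$.
\end{proof}

\section{The upper bound for classical groups} \label{Bound}

We can now prove the main result.  For odd $q$, it is \cite[Theorem 6.1]{Vi10}.

\begin{theorem} \label{MainBound}
Let $q$ be any prime power, and let $\bG$ be a connected classical group with connected center, of dimension $d$ and rank $r$, with any $\FF_q$-structure.  Then
$$ \sum_{\chi \in \Irr(\bG(\FF_q))} \chi(1) \leq (q+1)^{(d+r)/2}. $$
\end{theorem}
\begin{proof}
If $\bG = \GO^{\circ}(2)$, then $\bG$ is a torus with $d = r = 2$, and $\Sigma(G) = |G| \leq (q+1)^2$.  In all other cases the center $\bZ$ of $\bG$ is trivial or a one-dimensional torus, so $|\bZ^F|$ is $1$ or $q \pm 1$.  We have $|G| = |\bZ^F| \, |[\bG, \bG]^F|$ by \cite[Section 2.9]{Ca85}, where $[\bG, \bG]^F$ is a special linear, special unitary, symplectic, or special orthogonal group.  The usual orders of these groups give the second column of the table below.  Multiplying it by the expressions in Lemma \ref{Cycles} at $x = q-1$ gives the third column, by Proposition \ref{WeylBound}.
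$$
\renewcommand{\arraystretch}{1.7}
\begin{array}{l|l|l}
\bG & \text{upper bound for } |G|_{p'} & \text{upper bound for } \Sigma(G) \\ \hline
\GL(n) & \prod_{i=1}^n (q^i - (-1)^i) & \prod_{i \leq n \text{ even}} \alpha_i \prod_{i \leq n \text{ odd}} \beta_i \\
\SO(2n+1) & \prod_{i=1}^n (q^{2i} - 1) & \prod_{i=1}^n \alpha_{2i} \\
\GSp(2n) & (q+1) \prod_{i=1}^n (q^{2i} - 1) & \beta_1 \prod_{i=1}^n \alpha_{2i} \\
\GO^{\circ}(2n) & (q+1)(q^n+1) \prod_{i=1}^{n-1} (q^{2i} - 1) & \beta_1 \beta_n \prod_{i=1}^{n-1} \alpha_{2i}
\end{array}
$$
The subscripts in the third column add up to $(n^2+n)/2$, $n^2+n$, $n^2+n+1$, and $n^2+1$, respectively.  These are the values of $(d+r)/2$, since the pairs $(d,r)$ are
$$ (n^2, n), \quad (2n^2+n, n), \quad (2n^2+n+1, n+1), \quad (2n^2-n+1, n+1). $$
Lemma \ref{Binomial} therefore proves the theorem, except when $q=2$ and $\bG = \GO^{\circ}(4)$.  In that case every $c(v)$ is $1$, so $P(1) = |W| = 4$ and $\Sigma(G) \leq 45 \cdot 4 < 3^5$.
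\end{proof}

Vinroot \cite[Conjecture 7.1]{Vi10} also proposes the stronger upper bound $q^{(d-r)/2}(q+1)^r$.  We do not prove that conjecture.  Indeed, for $\SO(3)$ with $q$ odd, Proposition \ref{WeylBound} gives exactly $(q+1)^2$.

\section{Real representations of similitude groups} \label{Real}

We close with a common proof of Theorems 2.1(i) and 2.2 of \cite{Vi10}.  Unlike the sections above, this one rests on substantial theorems from \cite{Go85} and \cite{Vi05}, as do the original proofs.  Only the deduction is shortened: it needs no auxiliary extension of the group, no factorization of similitudes, and no division into cases.  The following lemma is a variant of the multiplicity one argument of Prasad \cite{Pr98}.

\begin{lemma} \label{RealLemma}
Let $H$ be a normal subgroup of a finite group $G$ with $G/H$ cyclic, and let $t \in G$ satisfy $t^2 = 1$.  Suppose that every irreducible representation of $H$ has a matrix form $\rho$ with $\rho(tht) = \overline{\rho(h)}$ for all $h \in H$.  Then every real-valued irreducible character of $G$ is afforded by a real representation.
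\end{lemma}
\begin{proof}
Let $(\pi, V)$ be an irreducible representation of $G$ with real-valued character, and with Frobenius-Schur indicator $\ep = \pm 1$.  There is a conjugate-linear map $j$ on $V$ which commutes with $\pi(G)$ and satisfies $j^2 = \ep$.  Then $A = \pi(t) j$ satisfies $A^2 = \ep$ and $A \pi(h) = \pi(tht) A$ for $h \in H$.

Let $U$ be an irreducible $H$-submodule of $V$.  By hypothesis, conjugating coordinates in a suitable basis gives a conjugate-linear map $J$ on $U$ with $J^2 = 1$ and $J \pi(h) = \pi(tht) J$.  Thus $AJ : U \to V$ is a homomorphism of complex $H$-modules.  Since $G/H$ is cyclic, $V$ is multiplicity-free as an $H$-module, by Clifford theory \cite[Chapters 6 and 11]{Is76}.  So $AJ$ is multiplication by a scalar $\lambda$, that is, $A = \lambda J$ on $U$.  Squaring gives $\ep = |\lambda|^2$, and hence $\ep = 1$.
\end{proof}

\begin{theorem}[Vinroot]
If $q$ is odd, then every real-valued irreducible character of $\GSp(2n, \FF_q)$ or $\GO^{\pm}(2n, \FF_q)$ is afforded by a real representation.
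\end{theorem}
\begin{proof}
Apply Lemma \ref{RealLemma} with $H$ the kernel of the similitude character, which takes values in the cyclic group $\FF_q^{\times}$.  For $H = \gO^{\pm}(2n, \FF_q)$, take $t = I$, since all irreducible representations of $H$ are real \cite[Theorem 1]{Go85}.  For $H = \Sp(2n, \FF_q)$, take $t = \diag(-I_n, I_n)$, which has multiplier $-1$ for the standard form.  By \cite[Theorem 1.3]{Vi05}, every irreducible representation of $H$ has twisted Frobenius-Schur indicator $1$ with respect to conjugation by $t$, and this is the hypothesis of the lemma (see \cite{KaMa90}).
\end{proof}

\end{document}
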